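\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[font=small]{caption}
\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Excluding a long cycle from a $3$-connected graph\\ with a long path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The \textit{circumference} of a graph is the length of its longest cycle. Bondy and Locke proved in 1981 that a $3$-connected graph with a path of length $\ell$ has circumference at least $\frac25\ell$. They showed that the constant cannot be raised above $\frac12$, and they asked for its best value. We prove that the best value is $\frac25$. More precisely, we construct $3$-connected graphs of arbitrarily large order $n$ that have a Hamilton path but no cycle longer than $\frac25n+7n^{3/4}$. The best constant is still $\frac25$ for graphs of maximum degree four. Our graphs come from a chain of small weighted graphs. One end of each heavy edge is replaced by a large graph, of which a passing cycle can cover very little unless it uses that edge.
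\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We follow \cite{diestel} for standard notation.

We compare two parameters of a graph $G$: the length $\ell(G)$ of a longest path, and the length $c(G)$ of a longest cycle, which is called the \textit{circumference} of $G$. A long cycle always contains a long path. Our goal is to determine to what extent the converse holds in $3$-connected graphs.

The question can be asked for any connectivity. For $k\ge2$, let $\alpha_k$ be the largest real number such that $c(G)\ge\alpha_k\ell(G)$ for every $k$-connected graph $G$. Dirac \cite{dirac} gave a lower bound of order $\sqrt{\ell(G)}$ on the circumference of a $2$-connected graph. Ladders with long rungs show that this order is correct, so $\alpha_2=0$. Bondy and Locke \cite{BoLo} discovered that the bound becomes linear for $3$-connected graphs. They proved
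\[
\tfrac25\le\alpha_3\le\tfrac12
\]
and asked for the exact value. They also proved that the constant $\frac23$ is valid for $3$-connected cubic graphs. Locke \cite{locke} extended the general lower bound to $\alpha_k\ge(2k-4)/(3k-4)$. The question of Bondy and Locke was recently raised again by Ma, Ning, and Zhao \cite[Section 9.4]{MaNiZh}, who record the same two bounds and note that the value of $\alpha_3$ is unknown.

We prove that $\alpha_3=\frac25$. The lower bound is the theorem of Bondy and Locke, and our contribution is a matching construction. The graphs we construct have Hamilton paths, and they can be chosen to have maximum degree four. By the result on cubic graphs just mentioned, this degree is the least possible. We do not determine the best constant for cubic graphs or for any $k\ge4$.

Our use of heavy edges follows the work of Ding and Marshall \cite{DiMa} on graphs with no large theta graph. They represent long paths by heavy edges of a weighted graph, they relate three long independent paths to three heavy edges in a common bond, and they decompose graphs with long paths into chains along small cuts. Bonds and chains also appear in our construction. We first solve a weighted version of the problem by a chain of small pieces. In half of the pieces, a heavy edge forms a bond with two other edges of the long path, so no cycle can contain all three.

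It then remains to remove the weights. In \cite{DiMa} a heavy edge can simply be subdivided, but subdivision destroys $3$-connectivity. A second purpose of this paper is to provide a replacement for subdivision that preserves $3$-connectivity and applies to any edge with an end of degree three. It consists of substituting a suitable graph for that end. Repeated substitution for vertices of degree three is a standard way of producing graphs without long cycles; see for instance Bondy and Simonovits \cite{BoSi}. The additional property we need is that the substituted graph is long between one pair of its three attachments and negligibly short between another pair.

We proceed in the following order. Section 2 contains the precise form of the main theorem and the answer to the question of Bondy and Locke. Section 3 introduces the substitution operation and the graphs to be substituted, which we call cells. The weighted construction is given in Section 4. In Section 5 we build the cells that imitate heavy edges. The two constructions are combined in Section 6.

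\section{Statement of the main theorem}

We write $|G|$ for the order of a graph $G$ and $\Delta(G)$ for its maximum degree. A graph is \textit{traceable} if it has a Hamilton path, in which case $\ell(G)=|G|-1$. Our main theorem has two parts. The first has the better error term, and the second controls the degrees.

\begin{theorem}\label{thm:main}
$(a)$ For every integer $t\ge2$ there exists a traceable $3$-connected graph $G$ of order $n=5t^4+5t^2+5t+2$ such that
\[
c(G)\le\tfrac25n+7n^{3/4}.
\]
\indent $(b)$ For every $\varepsilon>0$ there exist arbitrarily large traceable $3$-connected graphs $G$ such that $\Delta(G)\le4$ and $c(G)\le(\frac25+\varepsilon)|G|$.
\end{theorem}

The bound in the other direction is the following. It is needed only for the corollary below.

\begin{theorem}[Bondy and Locke \cite{BoLo}]\label{thm:BL}
Every $3$-connected graph $G$ satisfies $c(G)\ge\frac25\ell(G)$.
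\end{theorem}

For a positive integer $\ell$, let $f(\ell)$ be the least circumference of a $3$-connected graph that contains a path of length $\ell$.

\begin{corollary}\label{cor:alpha}
We have $f(\ell)=\frac25\ell+O(\ell^{3/4})$, and $\alpha_3=\frac25$. Moreover, for each $d\ge4$, the constant $\frac25$ in Theorem \ref{thm:BL} is best possible for $3$-connected graphs of maximum degree at most $d$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:BL} gives $f(\ell)\ge\frac25\ell$ and $\alpha_3\ge\frac25$. Let $n_t=5t^4+5t^2+5t+2$, and choose the least $t\ge2$ with $n_t>\ell$. Then $t=O(\ell^{1/4})$. Since $n_t-n_{t-1}=O(t^3)$, we also have $n_t=\ell+O(\ell^{3/4})$. The graph in Theorem \ref{thm:main}(a) has a path of length $n_t-1\ge\ell$, so
\[
f(\ell)\le\tfrac25n_t+7n_t^{3/4}=\tfrac25\ell+O(\ell^{3/4}).
\]
Dividing by $\ell$ and letting $\ell$ tend to infinity gives $\alpha_3\le\frac25$. The last assertion follows from Theorem \ref{thm:main}(b).
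\end{proof}

\section{Splices and cells}

Most of our graphs are assembled by one operation, which we now describe. A vertex is \textit{cubic} if it has degree three. Let $G_1,G_2$ be disjoint graphs and let $v_i$ be a cubic vertex of $G_i$ for $i=1,2$. A \textit{splice} of $G_1$ and $G_2$ at $v_1$ and $v_2$ is obtained by deleting $v_1,v_2$ and adding a matching of three edges between the neighbors of $v_1$ and the neighbors of $v_2$. We identify each new edge with the edge of $G_1$ and the edge of $G_2$ that it replaces. Every remaining vertex keeps its degree. The next lemma is well known, and we include its short proof.

\begin{lemma}\label{lem:splice}
A splice of two $3$-connected graphs is $3$-connected.
\end{lemma}

\begin{proof}
Let $G$ be a splice of $3$-connected graphs $G_1,G_2$ at $v_1,v_2$, and let $S$ be a set of at most two vertices of $G$. Both $G_1-v_1$ and $G_2-v_2$ are $2$-connected. If $S$ meets both of them, then it has one vertex in each. In this case both remain connected when $S$ is deleted, and one of the three matching edges avoids $S$. Hence $G-S$ is connected. Otherwise we may assume by symmetry that $S$ avoids $G_2-v_2$. Contracting this connected subgraph of $G-S$ to a vertex gives the connected graph $G_1-S$. So $G-S$ is again connected.
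\end{proof}

Let $F$ be a graph with an ordered triple $(x,y,z)$ of distinct vertices, called its \textit{ports}. Let $F^+$ be obtained from $F$ by adding a new vertex, the \textit{root}, whose neighbors are $x,y,z$. We call $F$ a \textit{cell} if \\
\indent (i) $F^+$ is $3$-connected, and \\
\indent (ii) $F$ has a Hamilton path from $x$ to $y$. \\
For example, a triangle is a cell. By (i), every cell is $2$-connected. We associate two numbers with a cell $F$:
\begin{align*}
\lambda(F)&=\text{the largest order of an $xz$-path in $F$},\\
\mu(F)&=\text{the largest order of an $xy$-path in $F-z$}.
\end{align*}

To \textit{substitute} a cell $F$ for a cubic vertex $v$ of a graph $G$ is to take a splice of $G$ and $F^+$ at $v$ and the root. We are free to choose which edge at $v$ is attached to which port. A cycle of the new graph uses either none or two of these three edges. Thus a cycle that is not contained in $F$ either avoids $F$ or meets it in a single path between two ports. If it avoids the edge attached to $y$, then this path has at most $\lambda(F)$ vertices. On the other hand, by (ii), a path that enters at $x$ and leaves at $y$ can collect all of $F$. So when $\lambda(F)$ is much smaller than $|F|$, the edge attached to $y$ behaves like an edge of weight $|F|$.

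\section{Weighted graphs}

In this section we construct the weighted examples. We need only the weights $0$ and $1$, and we call the edges of weight $1$ \textit{heavy}. The weight $w(J)$ of a subgraph $J$ is the number of heavy edges in $J$.

The examples are made from the two weighted graphs in Figure \ref{fig:AB}. The graph $A$ consists of a path $pa_1a_2a_3a_4q$, a vertex $u$ adjacent to $p,a_1,a_2,q$, and a vertex $v$ adjacent to $p,a_3,a_4,q$. Its heavy edges are $ua_1,ua_2,va_3,va_4$. The graph $B$ consists of a path $pb_1b_2b_3b_4q$ and the four edges $pb_3,pb_4,qb_1,qb_2$. Its only heavy edge is $b_2b_3$. In both graphs $p$ and $q$ are cubic. We call the Hamilton paths
\[
pa_1ua_2a_3va_4q\qquad\text{and}\qquad pb_1b_2b_3b_4q
\]
the \textit{spines} of $A$ and $B$, respectively. Each spine contains all heavy edges of its graph.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
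  vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm,font=\small},
  hv/.style={line width=2.2pt}]
\node[vx] (p) at (0,0) {$p$};
\node[vx] (a1) at (1,0) {$a_1$};
\node[vx] (a2) at (2,0) {$a_2$};
\node[vx] (a3) at (3,0) {$a_3$};
\node[vx] (a4) at (4,0) {$a_4$};
\node[vx] (q) at (5,0) {$q$};
\node[vx] (u) at (1.5,1.6) {$u$};
\node[vx] (v) at (3.5,-1.6) {$v$};
\draw (p)--(a1)--(a2)--(a3)--(a4)--(q);
\draw (p)--(u)--(q);
\draw (p)--(v)--(q);
\draw[hv] (a1)--(u)--(a2);
\draw[hv] (a3)--(v)--(a4);
\node[vx] (pp) at (7,0) {$p$};
\node[vx] (b1) at (8,0) {$b_1$};
\node[vx] (b2) at (9,0) {$b_2$};
\node[vx] (b3) at (10,0) {$b_3$};
\node[vx] (b4) at (11,0) {$b_4$};
\node[vx] (qq) at (12,0) {$q$};
\draw (pp)--(b1)--(b2);
\draw[hv] (b2)--(b3);
\draw (b3)--(b4)--(qq);
\draw (pp) to[bend left=40] (b3);
\draw (pp) to[bend left=60] (b4);
\draw (b2) to[bend right=40] (qq);
\draw (b1) to[bend right=60] (qq);
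\end{tikzpicture}
\caption{the weighted graphs $A$ and $B$, with heavy edges drawn thick}
\label{fig:AB}
\end{figure}

Let $N$ be a positive integer. Take disjoint graphs $J_1,J_2,\dots,J_{2N}$, where $J_i$ is a copy of $A$ for odd $i$ and a copy of $B$ for even $i$. For $i=1,\dots,2N-1$, splice at the vertex $q$ of $J_i$ and the vertex $p$ of $J_{i+1}$, so that the last edge of the spine of $J_i$ is identified with the first edge of the spine of $J_{i+1}$. The other two edges are matched arbitrarily. Let $H_N$ be the resulting weighted graph. The spines combine into a Hamilton path $P$ of $H_N$.

\begin{lemma}\label{lem:H}
The graph $H_N$ is $3$-connected, $|H_N|=10N+2$, and $\Delta(H_N)=4$. It has $5N$ heavy edges, all of which are on $P$.
\end{lemma}

\begin{proof}
Only the connectivity needs an argument. By Lemma \ref{lem:splice}, it is enough to check that $A$ and $B$ are $3$-connected. The graph $B$ is the triangular prism, with triangles $pb_3b_4$ and $qb_1b_2$, and so it is $3$-connected.

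Let $S$ be a set of at most two vertices of $A$. Each of $A-u$ and $A-v$ has a Hamilton cycle, so $A-S$ is connected if $S$ contains $u$ or $v$. Otherwise one of the three paths $upv$, $uqv$, $ua_2a_3v$ avoids $S$. Every vertex other than $u,v$ is adjacent to $u$ or $v$, so $A-S$ is connected in this case too.
\end{proof}

The next lemma is the source of the constant $\frac25$. A cycle that runs through a copy of $A$ can take at most two of its four heavy edges. A cycle that runs through a copy of $B$ can take the heavy edge there only by giving up one more heavy edge in a neighboring copy of $A$.

\begin{lemma}\label{lem:weight}
Every cycle $C$ of $H_N$ satisfies $w(C)\le2N+3$.
\end{lemma}

\begin{proof}
For $1\le i\le2N$, let $V_i$ be the vertex set of $J_i-\{p,q\}$. Let $V_0$ consist of the first vertex of $P$ and $V_{2N+1}$ of the last. For $0\le i\le2N$, let $K_i$ be the set of the three edges between $V_i$ and $V_{i+1}$, and let $e_i$ be the one that is on $P$. Each $K_i$ is an edge-cut, so $C$ contains either none or two of its edges.

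If $C$ meets no $K_i$, then it lies within one $V_i$ and $w(C)\le4\le2N+3$. So we assume that $C$ meets some $K_i$. Since $C$ is connected, the indices $i$ for which this happens are consecutive. Define
\[
\delta_i=
\begin{cases}
1&\text{if $C$ meets $K_i$ but does not contain $e_i$},\\
0&\text{otherwise}.
\end{cases}
\]
If $C$ meets $K_i$, then it contains exactly $1+\delta_i$ edges of $K_i\setminus\{e_i\}$. For $1\le i\le2N$, let $\eta_i=1$ if $C$ meets exactly one of $K_{i-1}$ and $K_i$, and let $\eta_i=0$ otherwise. At most two of the $\eta_i$ are nonzero. Finally, let $w_i$ be the number of heavy edges of $C$ with both ends in $V_i$. We claim that
\begin{align}
w_i&\le2-\delta_{i-1}-\delta_i+\eta_i&&\text{if $i$ is odd},\label{eq:odd}\\
w_i&\le\delta_{i-1}+\delta_i+\eta_i&&\text{if $i$ is even}.\label{eq:even}
\end{align}
If $C$ meets neither $K_{i-1}$ nor $K_i$, then it avoids $V_i$. Then $w_i=\delta_{i-1}=\delta_i=0$ and the claim holds. Assume from now on that $C$ meets at least one of these two cuts.

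Suppose $i$ is odd, so that $J_i$ is a copy of $A$. The eight edges incident with its vertices $u$ and $v$ are its four heavy edges, the two edges of $K_{i-1}\setminus\{e_{i-1}\}$, and the two edges of $K_i\setminus\{e_i\}$. The cycle $C$ contains at most four of these eight edges. If $C$ meets both cuts, then
\[
w_i\le4-(1+\delta_{i-1})-(1+\delta_i).
\]
If $C$ meets only one cut, then $\eta_i=1$, and the same count gives $w_i\le3-\delta_{i-1}-\delta_i$. This proves \eqref{eq:odd}.

Suppose $i$ is even, so that $J_i$ is a copy of $B$. Since $w_i\le1$, we may assume $\delta_{i-1}=\delta_i=\eta_i=0$. Then $C$ meets both cuts and contains both $e_{i-1}$ and $e_i$. The edges of $H_N$ with exactly one end in
\[
V_0\cup V_1\cup\dots\cup V_{i-1}\cup\{b_3,b_4\}
\]
are $e_{i-1}$, $b_2b_3$, and $e_i$, where $b_2,b_3,b_4$ are taken in $J_i$. A cycle contains an even number of these three edges. Therefore $b_2b_3$ is not in $C$ and $w_i=0$. This proves \eqref{eq:even}.

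Now we add the inequalities for $i=1,\dots,2N$. Each of $\delta_1,\dots,\delta_{2N-1}$ appears once with each sign, and hence
\[
w(C)=\sum_{i=1}^{2N}w_i\le2N-\delta_0+\delta_{2N}+\sum_{i=1}^{2N}\eta_i\le2N+3.\qedhere
\]
\end{proof}

\section{Chains of cells}

In this section we construct cells $F$ for which $\lambda(F)/|F|$ is arbitrarily small. It is easier to make $\mu(F)$ small, because the definition of $\mu$ forbids the use of a port. Our first lemma converts a cell with small $\mu$ into a cell with small $\lambda$.

Let $F$ be a cell and let $m$ be a positive integer. Take disjoint copies $F_1,\dots,F_m$ of $F$, where $F_i$ has ports $(x_i,y_i,z_i)$, and add the edges $y_ix_{i+1}$ and $z_iz_{i+1}$ for $1\le i<m$. The resulting graph, with ports $(x_1,y_m,z_1)$, is called the \textit{chain} $F[m]$.

\begin{lemma}\label{lem:chain}
The chain $F[m]$ is a cell of order $m|F|$, and
\[
\lambda(F[m])\le(m-1)(\mu(F)+1)+|F|.
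\]
In addition, if $\Delta(F^+)\le4$ and $z$ is cubic in $F^+$, then $\Delta(F[m]^+)\le4$.
\end{lemma}

\begin{proof}
Hamilton $x_iy_i$-paths of the copies, together with the edges $y_ix_{i+1}$, form a Hamilton path of $F[m]$ from $x_1$ to $y_m$.

Next we show that $F[m]^+$ is $3$-connected. Let $r$ be its root. The copies $F_i$ are $2$-connected and consecutive copies are joined by two disjoint edges, so $F[m]$ is $2$-connected. Hence no set of at most two vertices that contains $r$ disconnects $F[m]^+$. It now suffices to find three independent paths to $r$ from an arbitrary vertex $v$, say $v\in V(F_i)$. Since $F^+$ is $3$-connected, $F_i$ has paths from $v$ to $x_i$, $y_i$, and $z_i$ that pairwise meet only in $v$. One of them may be trivial. Also, each $F_j-z_j$ is connected and thus has an $x_jy_j$-path. We extend the first of our three paths through $F_{i-1}-z_{i-1},\dots,F_1-z_1$ to $x_1$, the second through $F_{i+1}-z_{i+1},\dots,F_m-z_m$ to $y_m$, and the third along $z_iz_{i-1}\dots z_1$. Adding the three edges at $r$ gives the required paths. So $F[m]$ is a cell.

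Let $R$ be an $x_1z_1$-path in $F[m]$, and let $h$ be the largest index such that $R$ meets $F_h$. For each $i<h$, the edges $y_ix_{i+1}$ and $z_iz_{i+1}$ form an edge-cut of $F[m]$ that separates both ends of $R$ from $F_h$. Hence $R$ contains both of these edges.

Fix $i<h$. If $i>1$, then the two edges of $R$ at $z_i$ are $z_{i-1}z_i$ and $z_iz_{i+1}$. If $i=1$, then $z_1$ is an end of $R$ and its only edge in $R$ is $z_1z_2$. In either case no edge of $R$ joins $z_i$ to $F_i-z_i$. Consequently, the only edges of $R$ with exactly one end in $F_i-z_i$ are $y_ix_{i+1}$ and, if $i>1$, the edge $y_{i-1}x_i$. It follows that $R\cap(F_i-z_i)$ is a single $x_iy_i$-path. Thus $R$ has at most $\mu(F)+1$ vertices in $F_i$. It has at most $|F|$ vertices in $F_h$ and none in later copies, which proves the bound on $\lambda(F[m])$.

Finally, the degree of $z_i$ in $F[m]^+$ exceeds the degree of $z$ in $F^+$ by at most one. Every other vertex of $F_i$ has the same degree as the corresponding vertex of $F^+$. This proves the last assertion.
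\end{proof}

For our first application we begin with a ladder with long rungs and add a vertex adjacent to everything. Both ingredients are standard: the ladder is the example for $\alpha_2=0$ mentioned in the introduction, and the extra vertex is the usual way of raising the connectivity by one.

\begin{lemma}\label{lem:cellA}
For every integer $t\ge2$ there exists a cell $F$ with $|F|=t^3+t$ and $\lambda(F)\le4t^2-4t+2$.
\end{lemma}

\begin{proof}
Let $L$ consist of $t$ disjoint paths $R_i=v_{i,1}v_{i,2}\dots v_{i,t}$, for $1\le i\le t$, together with the edges $v_{i,1}v_{i+1,1}$ and $v_{i,t}v_{i+1,t}$ for $1\le i<t$. Let $D$ be obtained from $L$ by adding a vertex $z$ adjacent to all vertices of $L$. The ports of $D$ are $(x,y,z)$, where $x=v_{1,1}$ and $y=v_{1,t}$. We show that $F=D[t]$ has the required properties.

The graph $D^+-z$ is $2$-connected, and $z$ is adjacent to all of its vertices. So $D^+$ is $3$-connected. To obtain a Hamilton $xy$-path of $D$, go from $x$ to $v_{2,1}$, traverse $R_2,\dots,R_t$ in alternating directions, go to $z$, and finish along $R_1$ from $v_{1,2}$ to $y$. Hence $D$ is a cell, of order $t^2+1$.

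Consider an $xy$-path in $D-z=L$, and let $h$ be the largest index such that it meets $R_h$. For each $i<h$ it contains both edges between $R_i$ and $R_{i+1}$. It therefore consists of these edges and $R_h$, and it has $2(h-1)+t\le3t-2$ vertices. Thus $\mu(D)\le3t-2$. By Lemma \ref{lem:chain}, $D[t]$ is a cell of order $t^3+t$ with
\[
\lambda(D[t])\le(t-1)(3t-1)+t^2+1=4t^2-4t+2.\qedhere
\]
\end{proof}

These cells have vertices of large degree. To avoid such vertices, we use a second operation, which converts a bound on $\lambda$ back into a bound on $\mu$ while doubling the order.

\begin{lemma}\label{lem:double}
For every cell $F$ there exists a cell $D$ with $|D|=2|F|+3$ and $\mu(D)\le\lambda(F)+2$. Moreover, $\Delta(D^+)\le\Delta(F^+)$, and the ports of $D$ are cubic in $D^+$.
\end{lemma}

\begin{proof}
Take disjoint copies $F_1,F_2$ of $F$, where $F_i$ has ports $(x_i,y_i,z_i)$. Let $D$ be obtained by adding three new vertices $x,y,z$ and the six edges
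\[
xx_1,\quad zy_1,\quad yz_1,\qquad yx_2,\quad zy_2,\quad xz_2.
\]
The ports of $D$ are $(x,y,z)$. The graph $D^+$ arises from $K_{3,3}$, with $\{x,y,z\}$ as one side, by substituting $F$ for two vertices of the other side. So $D^+$ is $3$-connected by Lemma \ref{lem:splice}, and the assertions about degrees hold. To obtain a Hamilton path of $D$, start at $x$, traverse $F_1$ from $x_1$ to $y_1$, go to $z$, traverse $F_2$ from $y_2$ to $x_2$, and end at $y$. Hence $D$ is a cell.

There is no edge between $F_1$ and $F_2$. Therefore, the interior of an $xy$-path in $D-z$ is contained in a single $F_i$, where it is a path between $x_i$ and $z_i$. This gives $\mu(D)\le\lambda(F)+2$.
\end{proof}

We now alternate the two operations. Each round roughly halves the ratio $\lambda(F)/|F|$.

\begin{lemma}\label{lem:cellB}
For every integer $j\ge1$ there exists a cell $F$ with $\Delta(F^+)\le4$ and $\lambda(F)+3\le2^{2-j}|F|$.
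\end{lemma}

\begin{proof}
Let $m=2^j$ and let $T_0$ be a triangle. For $i\ge0$, let $D_i$ be the cell obtained from $T_i$ by Lemma \ref{lem:double}, and let $T_{i+1}=D_i[m]$. We show that $F=T_j$ has the required properties.

By Lemmas \ref{lem:chain} and \ref{lem:double}, each $T_i$ is a cell with $\Delta(T_i^+)\le4$. The same lemmas give $|T_{i+1}|=m(2|T_i|+3)$ and
\[
\lambda(T_{i+1})\le(m-1)(\lambda(T_i)+3)+2|T_i|+3.
\]
Consequently, $\lambda(T_{i+1})+3\le m(\lambda(T_i)+3)+(2|T_i|+3)$. Put $\rho_i=(\lambda(T_i)+3)/|T_i|$. Dividing the last inequality by $|T_{i+1}|$, we obtain
\[
\rho_{i+1}\le\frac{\lambda(T_i)+3}{2|T_i|+3}+\frac1m\le\frac{\rho_i}{2}+\frac1m.
\]
Since $\rho_0=2$, induction yields $\rho_i\le2^{1-i}+2/m$ for all $i$. In particular, $\rho_j\le2^{2-j}$.
\end{proof}

\section{Proving the main theorem}

We first show how a cell removes the weights from a weighted graph.

\begin{lemma}\label{lem:unweight}
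Let $H$ be a $3$-connected weighted graph with exactly $h$ heavy edges, all of which lie on a Hamilton path $P$. Suppose that one end can be chosen from each heavy edge so that the chosen vertices are distinct, cubic, and interior to $P$. Suppose also that every cycle of $H$ has weight at most $g$, where $g\ge1$. Then for every cell $F$ there exists a traceable $3$-connected graph $G$ with $\Delta(G)\le\max\{\Delta(H),\Delta(F^+)\}$ such that
\[
|G|=h|F|+|H|-h\qquad\text{and}\qquad c(G)\le g|F|+h\lambda(F)+|H|-h.
\]
\end{lemma}

\begin{proof}
Let $W$ be the set of chosen vertices. For $v\in W$, let $e_v$ be the heavy edge from which $v$ was chosen. We obtain $G$ by substituting a copy $F_v$ of $F$ for each $v\in W$ in turn. We attach $e_v$ to the port $y$, the other edge of $P$ at $v$ to the port $x$, and the third edge at $v$ to the port $z$. By Lemma \ref{lem:splice}, $G$ is $3$-connected. Its order and its degrees are as stated. Replacing each $v\in W$ on $P$ by a Hamilton $xy$-path of $F_v$ gives a Hamilton path of $G$.

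Let $C$ be a cycle of $G$. If $C$ is contained in one $F_v$, then $|C|\le|F|\le g|F|$. Otherwise $C$ meets each $F_v$ in a single path between two ports or not at all. Contracting these paths gives a cycle $C'$ of $H$. The edges $e_v$ are distinct and heavy, so $C'$ contains $e_v$ for at most $g$ vertices $v\in W$. For each such $v$, the cycle $C$ has at most $|F|$ vertices in $F_v$. For every other $v\in W$, the intersection of $C$ with $F_v$ is empty or is an $xz$-path, and so it has at most $\lambda(F)$ vertices. Finally, $G$ has $|H|-h$ vertices outside the copies of $F$. Adding these three contributions gives the bound on $c(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be a cell and let $N$ be a positive integer. In $H_N$, choose the vertices $a_1,a_2,a_3,a_4$ from each copy of $A$ and the vertex $b_2$ from each copy of $B$. These are distinct cubic vertices interior to $P$, one from each heavy edge. By Lemmas \ref{lem:H} and \ref{lem:weight}, we may apply Lemma \ref{lem:unweight} with $h=5N$ and $g=2N+3$. We obtain a traceable $3$-connected graph $G$ with $\Delta(G)\le\max\{4,\Delta(F^+)\}$ such that
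\[
|G|=5N|F|+5N+2\qquad\text{and}\qquad c(G)\le(2N+3)|F|+5N\lambda(F)+5N+2.
\]
Since $\frac35(5N+2)\le5N$, it follows that
\begin{equation}\label{eq:final}
c(G)\le\tfrac25|G|+3|F|+5N(\lambda(F)+1).
\end{equation}

To prove (a), let $F$ be the cell given by Lemma \ref{lem:cellA} and let $N=t$. Then $G$ has order $n=5t^4+5t^2+5t+2$. By \eqref{eq:final},
\[
c(G)-\tfrac25n\le3(t^3+t)+5t(4t^2-4t+3)\le23t^3\le23\,(n/5)^{3/4}\le7n^{3/4}.
\]

To prove (b), let $F$ be the cell given by Lemma \ref{lem:cellB} and let $N=2^j$. Then $\Delta(G)\le4$ and $|G|\ge5N|F|$. By \eqref{eq:final},
\[
\frac{c(G)}{|G|}\le\frac25+\frac{3}{5N}+\frac{\lambda(F)+1}{|F|}\le\frac25+\frac{5}{2^{j}}.
\]
The right side is at most $\frac25+\varepsilon$ for all sufficiently large $j$, and $|G|$ tends to infinity with $j$. This proves (b).
\end{proof}

\end{document}
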